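\documentclass[11pt, reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toprob}{\overset{\mathbb P}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\ton}{\underset{n\to\infty}\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newenvironment{ass}[1]{\renewcommand{\theassu}{#1}\begin{assu}}{\end{assu}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

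\begin{document}

\title{Fluctuations of exponential profiles: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jalowy and Marynych recently proved that a functional limit theorem for the logarithmic potential of a random polynomial with nonpositive zeros implies one for the logarithms of its coefficients. We give a short, self-contained proof of their theorem in its full generality. By Cauchy's formula, the logarithm of a coefficient is asymptotically the minimum of a convex function plus an explicit term. Its centering is a minimum as well. Evaluating each of the two functions at the minimizer of the other traps the difference between two nearby values of the fluctuation process of the potential. No limit theorem for the random saddle point is needed. The same comparison yields a converse on the positive half-line.
\end{abstract}

\keywords{Exponential profile; Legendre transform; saddle point; symmetric polynomials}
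\subjclass[2020]{Primary: 60F17; Secondary: 26C10, 05E05}
\maketitle

\section{Introduction}

Consider a triangular array $(\lambda_{j:n})_{1\le j\le n}$ of $[0,\infty)$-valued, arbitrarily dependent random variables on a common probability space. This note concerns the coefficients of
\begin{equation}\label{eq:P}
P_n(z):=\prod_{j=1}^n\frac{z+\lambda_{j:n}}{1+\lambda_{j:n}}=\sum_{k=0}^n a_{k:n}z^k,\qquad z\in\C,
\end{equation}
which are normalized elementary symmetric polynomials of the $\lambda_{j:n}$.

Suppose for the moment that the empirical distribution of the $\lambda_{j:n}$ has an almost sure deterministic limit on $(0,\infty)$. Then $\Psi_n:=\frac1n\log P_n$ has a limit $\Psi_\infty$, and by a result of Jalowy, Kabluchko and Marynych \cite{JKM}, $\frac1n\log a_{\lfloor\alpha n\rfloor:n}$ converges to the \emph{exponential profile}
$$
g(\alpha)=\min_{u\in\R}\bigl(\Psi_\infty(\eee^u)-\alpha u\bigr),\qquad \alpha\in(0,1).
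$$
Jalowy and Marynych \cite{JM} determined the fluctuations in this limit. The simplest case of their theorem reads as follows.

\begin{theorem*}[Simplified Theorem \ref{thm:main}]
Let $c_n\to\infty$ and $c_n=o(n/\log n)$. If $c_n(\Psi_n-\Psi_\infty)$ converges weakly to $\mathfrak F_1$ as a random analytic function on the right half-plane, then
$$
c_n\Bigl(\tfrac1n\log a_{\lfloor\alpha n\rfloor:n}-g(\alpha)\Bigr)_{\alpha\in(0,1)}\toweak\bigl(\mathfrak F_1(\eee^{-g'(\alpha)})\bigr)_{\alpha\in(0,1)}
$$
in the locally uniform topology.
\end{theorem*}

The full statement, given in Section \ref{sec:results}, covers atoms at $0$ and $\infty$, centerings that depend on $n$, and all scales $c_n=\mathcal O(n)$.

The proof in \cite{JM} represents the coefficients by Bernoulli trials, tilts their law at a random saddle point and splits the result into three terms. One term is treated with a local limit theorem imported from \cite{JKM}. The other two require a functional limit theorem for the saddle point, which is obtained by inverting a random function. This limit theorem is passed twice through the delta method, jointly with the potential, and its two contributions cancel at the end.

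We bypass the fluctuations of the saddle point. If two real functions $f$ and $\widetilde f$ on the same set attain their minima at $u$ and $\widetilde u$, then
\begin{equation}\label{eq:idea}
(f-\widetilde f)(u)\ \le\ \min f-\min\widetilde f\ \le\ (f-\widetilde f)(\widetilde u).
\end{equation}
This inequality is familiar from the perturbation theory of optimal values \cite{Danskin,Shapiro}. It has no error term, so it can be multiplied by $c_n$. After that, it is enough to know that $u$ and $\widetilde u$ have the same limit, at whatever speed. What remains is a deterministic saddle point estimate, which we prove directly by Cauchy's formula and dominated convergence. The proof occupies Section \ref{sec:proof} and uses no result of \cite{JKM} or \cite{JM}. Remark \ref{rem:literature} discusses the origin of its ingredients.

\section{Main results}\label{sec:results}

\subsection{Preliminaries}
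Put $g_n(\alpha):=\frac1n\log a_{\lfloor\alpha n\rfloor:n}$, read as $0$ if the coefficient vanishes. Let $\mathbb H:=\{\operatorname{Re}z>0\}$, and let $\mathcal A(\mathbb H)$ be the space of analytic functions on $\mathbb H$ with the locally uniform topology. For $\mu_n:=\frac1n\sum_{j=1}^n\delta_{\lambda_{j:n}}$, and for a probability measure $\mu_\infty$ on $[0,\infty]$, define the \emph{normalized logarithmic potential}
\begin{equation}\label{eq:Psi}
\Psi_n(z):=\int_{[0,\infty]}\log\Bigl(\frac{z+x}{1+x}\Bigr)\mu_n(\dd x),\qquad z\in\mathbb H,\quad n\in\N\cup\{\infty\}.
\end{equation}
Here and in \eqref{eq:derivatives}, the integrands are $0$ at $x=\infty$. We work in logarithmic coordinates and write
$$
\psi_n(w):=\Psi_n(\eee^w),\qquad w\in\mathbb S:=\{|\operatorname{Im}w|<\pi/2\}.
$$
Thus $P_n(\eee^w)=\eee^{n\psi_n(w)}$ for finite $n$, and for all $n\in\N\cup\{\infty\}$ and $u\in\R$,
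\begin{equation}\label{eq:derivatives}
\psi_n'(u)=\int_{[0,\infty]}\frac{\eee^u}{\eee^u+x}\,\mu_n(\dd x),\qquad
\psi_n''(u)=\int_{[0,\infty]}\frac{x\eee^u}{(\eee^u+x)^2}\,\mu_n(\dd x).
\end{equation}

\subsection{The assumptions}\label{subsec:assumptions}
The two hypotheses are those of \cite{JM}.

\begin{ass}{$({\bf A}_1)$}\label{ass:A1}
Almost surely, $\mu_n$ converges weakly on $[0,\infty]$ to a deterministic probability measure $\mu_\infty$ with $\mu_\infty((0,\infty))>0$.
\end{ass}

Set $\underline m:=\mu_\infty(\{0\})$ and $\overline m:=1-\mu_\infty(\{\infty\})$. By \eqref{eq:derivatives}, we have $\psi_\infty''>0$ on $\R$, and $\psi_\infty'$ maps $\R$ onto $(\underline m,\overline m)$. Denote its inverse by $u_\infty$. The exponential profile is
$$
g(\alpha):=\min_{u\in\R}\bigl(\psi_\infty(u)-\alpha u\bigr)=\psi_\infty(u_\infty(\alpha))-\alpha u_\infty(\alpha),\qquad\alpha\in(\underline m,\overline m),
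$$
and differentiation gives
\begin{equation}\label{eq:g}
-g'(\alpha)=u_\infty(\alpha),\qquad -g''(\alpha)=\frac1{\psi_\infty''(u_\infty(\alpha))}.
\end{equation}

\begin{ass}{$({\bf A}_2)$}\label{ass:A2}
There are positive numbers $c_n\to\infty$, deterministic functions $\widetilde\Psi_n\in\mathcal A(\mathbb H)$ that are real on $(0,\infty)$ and vanish at $1$, and a random element $\mathfrak F_1$ of $\mathcal A(\mathbb H)$ with
$$
c_n(\Psi_n-\widetilde\Psi_n)\toweak\mathfrak F_1\qquad\text{in }\mathcal A(\mathbb H).
$$
\end{ass}

Write $\widetilde\psi_n(w):=\widetilde\Psi_n(\eee^w)$. The assumptions imply that
\begin{equation}\label{eq:conv}
\psi_n\to\psi_\infty\ \text{ a.s.}\quad\text{and}\quad\widetilde\psi_n\to\psi_\infty,\qquad\text{locally uniformly on $\mathbb S$, with all derivatives.}
\end{equation}
Indeed, the integrand in \eqref{eq:Psi} is continuous on $\mathbb H\times[0,\infty]$. On the event in \ref{ass:A1}, the $\Psi_n$ are therefore locally uniformly bounded and converge pointwise, so Vitali's theorem gives the first claim. By \ref{ass:A2}, $\Psi_n-\widetilde\Psi_n\to0$ in probability. Since $\widetilde\Psi_n$ is deterministic, the second claim follows.

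The centering is defined locally. Given a compact $K\subset(\underline m,\overline m)$, choose a compact interval $I\subset\R$ such that $K$ lies in the interior of $\psi_\infty'(I)$. By \eqref{eq:conv}, for large $n$ we have $\widetilde\psi_n''>0$ on $I$, and $\widetilde\psi_n'(I)$ contains a fixed neighborhood of $K$. For $\beta$ in this neighborhood, put
\begin{equation}\label{eq:gtilde}
\widetilde g_n(\beta):=\widetilde\Psi_n(\widetilde\Phi_n^{\leftarrow}(\beta))-\beta\log\widetilde\Phi_n^{\leftarrow}(\beta)=\min_{u\in I}\bigl(\widetilde\psi_n(u)-\beta u\bigr),
\end{equation}
where $\widetilde\Phi_n^{\leftarrow}$ is the inverse of $x\mapsto x\widetilde\Psi_n'(x)=\widetilde\psi_n'(\log x)$ on $\exp(I)$. The first expression is the definition in \cite{JM}. It equals the second because a critical point of a convex function is a minimizer. For the same reason, enlarging $I$ does not change $\widetilde g_n(\beta)$ once $n$ is large.

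\subsection{The main result for coefficients}
The process of interest is
$$
X_n(\alpha):=c_n\left(g_n(\alpha)-\widetilde g_n(\lfloor\alpha n\rfloor/n)+\frac1n\log\sqrt{\frac{2\pi n}{-g''(\alpha)}}\right),\qquad\alpha\in(\underline m,\overline m).
$$
As in \cite{JM}, the spaces $\mathcal C$ and $\mathcal D$ of continuous and c\`adl\`ag functions carry the locally uniform topology. Convergence of $X_n$ thus means convergence on each compact interval $K$, where $X_n$ is defined for all large $n$. The first assertion below is \cite[Theorem 2.9]{JM}.

\begin{theorem}\label{thm:main}
Let \ref{ass:A1} and \ref{ass:A2} hold with $c_n=\mathcal O(n)$. Then
\begin{equation}\label{eq:main}
\bigl(X_n(\alpha)\bigr)_{\alpha\in(\underline m,\overline m)}\toweak\bigl(\mathfrak F_1(\eee^{-g'(\alpha)})\bigr)_{\alpha\in(\underline m,\overline m)}\qquad\text{in }\mathcal D((\underline m,\overline m)).
\end{equation}
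More precisely, for every compact $K\subset(\underline m,\overline m)$,
\begin{equation}\label{eq:approx}
\sup_{\alpha\in K}\Bigl|X_n(\alpha)-c_n(\Psi_n-\widetilde\Psi_n)(\eee^{-g'(\alpha)})\Bigr|\toprob0.
\end{equation}
\end{theorem}

The simplified theorem is the case $\widetilde\Psi_n=\Psi_\infty$. There $\widetilde g_n=g$, and the rounding and the logarithmic term contribute $\mathcal O(c_n\log n/n)$, locally uniformly.

The proof involves the fluctuations of $\Psi_n$ only at real points, and never those of its derivative. As a by-product, the implication can be reversed.

\begin{proposition}\label{prop:converse}
Assume \ref{ass:A1}. Let $0<c_n=\mathcal O(n)$, and let $\widetilde\Psi_n\to\Psi_\infty$ in $\mathcal A(\mathbb H)$, where the $\widetilde\Psi_n$ are deterministic and real on $(0,\infty)$. For a continuous process $\mathfrak F_1$ on $(0,\infty)$, the convergence \eqref{eq:main} holds if and only if $c_n(\Psi_n-\widetilde\Psi_n)$ converges weakly to $\mathfrak F_1$ in $\mathcal C((0,\infty))$.
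\end{proposition}

This is not needed for Theorem \ref{thm:main} and is proved after it.

\begin{remark}[Related literature]\label{rem:literature}
The saddle point method has been applied to elementary symmetric polynomials of i.i.d.\ variables since Hal\'asz and Sz\'ekely \cite{HS}. Scalar central limit theorems in that setting are due to Sz\'ekely \cite{Szekely}, van Es \cite{vanEs} and Major \cite{Major}. Bochi, Iommi and Ponce \cite{BIP} compare, at finite $n$, a coefficient with the Legendre transform of the empirical potential, which is also our intermediate object.

Lemma \ref{lem:cauchy} below is an estimate of this classical kind. It is equivalent to \cite[Lemma 4.2]{JM}, and our argument for it is the usual Fourier proof of a local limit theorem, carried out at the mean only. No proof of Theorem \ref{thm:main} can avoid this statement, since it is the special case of deterministic zeros with $\widetilde\Psi_n=\Psi_n$, $c_n=n$ and $\mathfrak F_1=0$.

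Inequality \eqref{eq:idea} underlies Danskin's theorem \cite{Danskin} and Shapiro's limit theorem for optimal values of stochastic programs \cite{Shapiro}. Its consequence $|\min f-\min\widetilde f|\le\sup|f-\widetilde f|$ appears in \cite[Remark 2.11]{JM}, where it compares two deterministic centerings. The contribution of this note is to apply the full inequality to the random potential, where it replaces Lemmas 4.1, 4.3 and 4.4 of \cite{JM} and the final cancellation.
\end{remark}

\subsection{The main result for elementary symmetric polynomials}
Let $e_{k:n}$ be the $k$-th elementary symmetric polynomial of the $\lambda_{j:n}$, and let $U_n(z):=\frac1n\sum_{j=1}^n\log(z+\lambda_{j:n})$. The applications to independent roots and covariance matrices in \cite[Section 3]{JM} rest on the following form of the theorem.\footnote{This is \cite[Corollary 2.14]{JM}. The limit is printed there with $\mathfrak F_1$ in place of $\mathfrak F$, but the applications use $\mathfrak F$.}

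\begin{corollary}
Assume \ref{ass:A1}. Suppose that $c_n(U_n-\widetilde U_n)$ converges weakly to $\mathfrak F$ in $\mathcal A(\mathbb H)$, where $c_n\to\infty$, $c_n=\mathcal O(n)$, and the $\widetilde U_n\in\mathcal A(\mathbb H)$ are deterministic and real on $(0,\infty)$. Define $\widetilde g_n$ from $\widetilde\Psi_n:=\widetilde U_n-\widetilde U_n(1)$. Then, in $\mathcal D((1-\overline m,1-\underline m))$,
$$
c_n\left(\frac1n\log e_{\lfloor\alpha n\rfloor:n}-\widetilde g_n\Bigl(1-\frac{\lfloor\alpha n\rfloor}n\Bigr)-\widetilde U_n(1)+\frac1n\log\sqrt{\frac{2\pi n}{-g''(1-\alpha)}}\right)\toweak\mathfrak F(\eee^{-g'(1-\alpha)}).
$$
\end{corollary}

\begin{proof}
Since $\Psi_n=U_n-U_n(1)$, Assumption \ref{ass:A2} holds. The proof of \eqref{eq:approx} uses only that the index $k$ satisfies $|k-\alpha n|\le1$, so it also applies to rounding up. We have $e_{\lfloor\alpha n\rfloor:n}=\eee^{nU_n(1)}a_{\lceil(1-\alpha)n\rceil:n}$. Hence the left-hand side differs from $c_n(U_n-\widetilde U_n)(\eee^{-g'(1-\alpha)})$ by a term that tends to zero in probability, uniformly on compact sets.
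\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}
Fix $K$ and $I$ as in Section \ref{subsec:assumptions}. Up to and including \eqref{eq:pathwise}, the argument is deterministic: we fix a realization for which \eqref{eq:conv} holds and take $n$ large. For $\alpha\in K$ write $k:=\lfloor\alpha n\rfloor$. In analogy with \eqref{eq:gtilde}, put
\begin{equation}\label{eq:ghat}
\widehat g_n(\beta):=\min_{u\in I}\bigl(\psi_n(u)-\beta u\bigr).
\end{equation}

Let $\kappa:=\frac12\min_I\psi_\infty''>0$. By \eqref{eq:conv}, for large $n$ we have $\psi_n'',\widetilde\psi_n''\ge\kappa$ on $I$, and for every $\alpha\in K$ there are unique points $u_n=u_n(\alpha)$ and $\widetilde u_n=\widetilde u_n(\alpha)$ in $I$ with
$$
\psi_n'(u_n)=\widetilde\psi_n'(\widetilde u_n)=k/n.
$$
They are the minimizers in \eqref{eq:ghat} and \eqref{eq:gtilde} for $\beta=k/n$. The mean value theorem gives $2\kappa|u-u_\infty(\alpha)|\le|\psi_\infty'(u)-\alpha|$ for $u\in I$. Therefore, for all $\alpha\in K$,
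\begin{equation}\label{eq:saddles}
|u_n-u_\infty(\alpha)|,\ |\widetilde u_n-u_\infty(\alpha)|\ \le\ \delta_n:=\frac1{2\kappa}\Bigl(\sup_I|\psi_n'-\psi_\infty'|+\sup_I|\widetilde\psi_n'-\psi_\infty'|+\frac1n\Bigr)\ton0.
\end{equation}

\subsection{Cauchy's formula}
We first compare $g_n$ with $\widehat g_n$.

\begin{lemma}\label{lem:cauchy}
We have
$$
r_n:=\sup_{\alpha\in K}\left|ng_n(\alpha)-n\widehat g_n(k/n)+\log\sqrt{\frac{2\pi n}{-g''(\alpha)}}\right|\ton0.
$$
\end{lemma}

\begin{proof}
Put $\theta:=\eee^{u_n}$, so that $\eee^{n\widehat g_n(k/n)}=P_n(\theta)\theta^{-k}$. Cauchy's formula on the circle $z=\theta\eee^{\ii s/\sqrt n}$ reads
\begin{equation}\label{eq:cauchy}
\sqrt n\,a_{k:n}\,\eee^{-n\widehat g_n(k/n)}=\frac1{2\pi}\int_\R\varphi_{n,\alpha}(s)\,\dd s,\qquad
\varphi_{n,\alpha}(s):=\frac{P_n(\theta\eee^{\ii s/\sqrt n})}{P_n(\theta)}\,\eee^{-\ii ks/\sqrt n}\,\mathbf 1_{\{|s|\le\pi\sqrt n\}}.
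\end{equation}
Fix $s$. Since $k=n\psi_n'(u_n)$ and the $\psi_n'''$ are uniformly bounded on $I+\ii[-1,1]$, Taylor's formula gives
$$
\varphi_{n,\alpha}(s)=\exp\Bigl(n\bigl[\psi_n(u_n+\tfrac{\ii s}{\sqrt n})-\psi_n(u_n)-\tfrac{\ii s}{\sqrt n}\psi_n'(u_n)\bigr]\Bigr)=\exp\Bigl(-\tfrac12\psi_n''(u_n)s^2+\mathcal O(n^{-1/2})\Bigr).
$$
By \eqref{eq:conv} and \eqref{eq:saddles}, this converges to $\eee^{-v(\alpha)s^2/2}$ uniformly in $\alpha\in K$, where $v(\alpha):=\psi_\infty''(u_\infty(\alpha))\ge2\kappa$.

To dominate the integrand, let $\lambda\ge0$ and $|t|\le\pi$. Then $|\sin(t/2)|\ge|t|/\pi$, and so
$$
\left|\frac{\theta\eee^{\ii t}+\lambda}{\theta+\lambda}\right|^2=1-\frac{4\theta\lambda}{(\theta+\lambda)^2}\sin^2\frac t2\le\exp\left(-\frac{4t^2}{\pi^2}\,\frac{\theta\lambda}{(\theta+\lambda)^2}\right).
$$
Take $t=s/\sqrt n$ and multiply over $\lambda=\lambda_{1:n},\dots,\lambda_{n:n}$. By \eqref{eq:derivatives},
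$$
|\varphi_{n,\alpha}(s)|\le\eee^{-2\psi_n''(u_n)s^2/\pi^2}\le\eee^{-2\kappa s^2/\pi^2},\qquad s\in\R.
$$
Dominated convergence, applied to $s\mapsto\sup_{\alpha\in K}|\varphi_{n,\alpha}(s)-\eee^{-v(\alpha)s^2/2}|$, shows that the left-hand side of \eqref{eq:cauchy} converges to $(2\pi v(\alpha))^{-1/2}$ uniformly on $K$. This limit is bounded away from zero on $K$, so $a_{k:n}>0$ for large $n$ and we may take logarithms. Finally, $v=-1/g''$ by \eqref{eq:g}.
\end{proof}

\subsection{Comparing two minima}
Next we compare $\widehat g_n$ with $\widetilde g_n$. Let $D_n:=c_n(\psi_n-\widetilde\psi_n)$.

\begin{lemma}\label{lem:minima}
For all $\alpha\in K$,
$$
D_n(u_n)\le c_n\bigl(\widehat g_n(k/n)-\widetilde g_n(k/n)\bigr)\le D_n(\widetilde u_n).
$$
\end{lemma}

\begin{proof}
Insert $u_n$ into the minimum \eqref{eq:gtilde} and $\widetilde u_n$ into the minimum \eqref{eq:ghat}:
\begin{align*}
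\widetilde g_n(k/n)&\le\widetilde\psi_n(u_n)-\tfrac kn u_n=\widehat g_n(k/n)-D_n(u_n)/c_n,\\
\widehat g_n(k/n)&\le\psi_n(\widetilde u_n)-\tfrac kn\widetilde u_n=\widetilde g_n(k/n)+D_n(\widetilde u_n)/c_n.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\omega(f,\delta):=\sup\{|f(u)-f(u')|:u,u'\in I,\ |u-u'|\le\delta\}$. The two lemmas and \eqref{eq:saddles} show that, almost surely, for all large $n$,
\begin{equation}\label{eq:pathwise}
\sup_{\alpha\in K}\bigl|X_n(\alpha)-D_n(u_\infty(\alpha))\bigr|\le\omega(D_n,\delta_n)+\frac{c_n}n\,r_n.
\end{equation}
The last term tends to zero almost surely because $c_n=\mathcal O(n)$. By \ref{ass:A2}, $D_n$ converges weakly in $\mathcal C(I)$ and hence is tight. By \cite[Theorem 7.3]{Billingsley}, this implies
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P[\omega(D_n,\delta)>\eps]=0\qquad\text{for every }\eps>0.
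$$
Since $\mathbb P[\delta_n>\delta]\to0$ for every $\delta>0$, it follows that $\omega(D_n,\delta_n)\to0$ in probability. As $u_\infty=-g'$, this proves \eqref{eq:approx}. By \ref{ass:A2} and the continuous mapping theorem, $c_n(\Psi_n-\widetilde\Psi_n)(\eee^{-g'(\cdot)})$ converges weakly to $\mathfrak F_1(\eee^{-g'(\cdot)})$ in $\mathcal C((\underline m,\overline m))$. Together with \eqref{eq:approx}, Slutsky's lemma gives \eqref{eq:main}.\qed

\medskip
It remains to prove the converse.

\begin{proof}[Proof of Proposition \ref{prop:converse}]
The hypotheses give \eqref{eq:conv}. Beyond that, the proof above used \ref{ass:A2} only through weak convergence on $(0,\infty)$, which settles the ``if'' part.

Conversely, assume \eqref{eq:main}. Given a compact interval $J\subset\R$, let $K\subset(\underline m,\overline m)$ be a compact interval containing $\psi_\infty'(J)$ in its interior. Then $J\subset I$. For large $n$ and all $u\in J$, the point $\alpha:=\psi_n'(u)$ lies in $K$, and $|u-u_n(\alpha)|\le1/(\kappa n)$ because $|\alpha-k/n|\le1/n$. By convexity,
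$$
\psi_n(u)-\tfrac knu\le\widehat g_n(k/n)+(\alpha-\tfrac kn)(u-u_n)\le\widehat g_n(k/n)+\frac1{\kappa n^2}.
$$
Subtract $\widetilde\psi_n(u)-\frac knu\ge\widetilde g_n(k/n)$ and apply Lemma \ref{lem:cauchy}. This gives the upper bound in
$$
X_n(\widetilde\psi_n'(u))-\eps_n\le D_n(u)\le X_n(\psi_n'(u))+\eps_n,\qquad\eps_n:=\frac{c_n}n\Bigl(r_n+\frac1{\kappa n}\Bigr)\ton0\quad\text{a.s.}
$$
The lower bound follows by exchanging the roles of $\psi_n$ and $\widetilde\psi_n$ in the convexity argument. Both $\psi_n'$ and $\widetilde\psi_n'$ converge to $\psi_\infty'$ uniformly on $J$, almost surely. Moreover, $X_n$ is asymptotically equicontinuous on $K$ in probability, since its weak limit is continuous. Hence $\sup_J|D_n-X_n\circ\psi_\infty'|\to0$ in probability. By \eqref{eq:main} and $-g'(\psi_\infty'(u))=u$, the process $D_n$ converges weakly to $u\mapsto\mathfrak F_1(\eee^u)$ in $\mathcal C(J)$.
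\end{proof}

\begin{thebibliography}{10}

\bibitem{Billingsley}
P.~Billingsley.
\newblock {\em Convergence of Probability Measures}.
\newblock Wiley, New York, second edition, 1999.

\bibitem{BIP}
J.~Bochi, G.~Iommi, and M.~Ponce.
\newblock The Hal\'asz--Sz\'ekely barycenter.
\newblock {\em Proc. Edinb. Math. Soc.}, 65:881--911, 2022.

\bibitem{Danskin}
J.~M. Danskin.
\newblock {\em The Theory of Max-Min and its Application to Weapons Allocation Problems}.
\newblock Springer, New York, 1967.

\bibitem{HS}
G.~Hal\'asz and G.~J. Sz\'ekely.
\newblock On the elementary symmetric polynomials of independent random variables.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 28:397--400, 1976.

\bibitem{JKM}
J.~Jalowy, Z.~Kabluchko, and A.~Marynych.
\newblock Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation.
\newblock {\em Constr. Approx.}, 2026. arXiv:2504.11593.

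\bibitem{JM}
J.~Jalowy and A.~Marynych.
\newblock Zeros and exponential profiles of (random) polynomials III: Fluctuations.
\newblock Preprint, arXiv:2611.36092, 2026.

\bibitem{Major}
P.~Major.
\newblock The limit behavior of elementary symmetric polynomials of i.i.d. random variables when their order tends to infinity.
\newblock {\em Ann. Probab.}, 27(4):1980--2010, 1999.

\bibitem{Shapiro}
A.~Shapiro.
\newblock Asymptotic analysis of stochastic programs.
\newblock {\em Ann. Oper. Res.}, 30:169--186, 1991.

\bibitem{Szekely}
G.~J. Sz\'ekely.
\newblock A limit theorem for elementary symmetric polynomials of independent random variables.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 59:355--359, 1982.

\bibitem{vanEs}
B.~van Es.
\newblock On the weak limits of elementary symmetric polynomials.
\newblock {\em Ann. Probab.}, 14(2):677--695, 1986.

\end{thebibliography}
\end{document}
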